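# Optimal distributed clustering of strongly correlated binary sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately compress the components of a doubly symmetric binary source, aiming to maximize the mutual information between their outputs. The problem is equivalent to testing against independence with two rate-limited terminals, and to pattern recognition from compressed data. We solve it for equal rates, and under a sum-rate constraint, at every rate and for every crossover probability $p$ below an absolute constant. Time sharing between silence and a pair of binary symmetric test channels is optimal. Thus Han's inner bound is exact in this regime, while the outer bound of Westover and O'Sullivan is strictly loose at every nontrivial rate. The converse is a sharp two-sided strong data processing inequality that holds at every blocklength.

*Keywords:* source coding; mutual information; distributed hypothesis testing; strong data processing.

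## 1. Introduction

Suppose that two parties hold noisy copies of the same data and that each may keep only a short summary. How much information can the two summaries share? Pichler, Piantanida and Matz [1] formalized this question as *information-theoretic biclustering*. Their main example is the doubly symmetric binary source (DSBS). They expected that closing the gap between the known bounds would require a better converse, and they identified the obstacle: one must bound the mutual information between two arbitrary encodings in terms of their rates alone.

In this paper we give an exact converse for strongly correlated binary sources at equal rates.

### 1.1 Related work

The clustering criterion is due to Dhillon *et al.* [2]. Ahlswede and Csiszár [3] solved the case of one rate-limited encoder. For two such encoders, the standard inner bound is due to Han [4] and the standard outer bound to Westover and O'Sullivan [5].

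The single-letter optimization in the inner bound was studied in [1, 6]. Pichler [7] recently proved the conjecture of [1] that, for the DSBS, binary symmetric channels (BSCs) exhaust the convexified inner bound. That result evaluates the inner bound but does not constrain block codes. Girish *et al.* [8] showed that, at equal rates, truncation is the best linear code and is beaten by time-shared BSC quantization. The case of one-bit encodings was settled in [9]. Two-terminal coding of the DSBS under Hamming distortion is treated in [10].

Strong correlation is a regime where the inner bound might well have failed. In distributed lossy compression, the analogous Berger–Tung scheme can be suboptimal for sources that nearly have a common component [11].

Our proof uses several known ideas:

- It conditions on a hidden variable that makes the sources independent, as in [12]. Here this is Wyner's common bit [13].
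- It reveals that variable gradually, as in stochastic localization [14], and uses an area formula of the kind found in [15].
- It controls the dependence between the encoders by maximal correlation [16], which was applied to multi-terminal converses in [17].

### 1.2 Contributions

- For all sufficiently small $p$, we determine the optimal tradeoff between relevance and sum rate, at all rates (Theorem 3.1). This also gives the optimal error exponent and pattern recognition rate at equal rates (Corollary 3.3).
- We prove the underlying dimension-free inequality with its sharp constant (Theorem 3.2).
- We show that the outer bound differs from the true region (Corollary 3.4).
- We give an inequality that decouples the two encoders and loses nothing at the optimum (Proposition 4.2).

The threshold on $p$ is not computed. We make no claim about moderate $p$, such as the example $p=0.1$ of [1], or about the rest of the region at unequal rates.

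### 1.3 Notation and conventions

Logarithms are natural, and bits take the values $\pm1$. A BSC with crossover probability $\alpha$ has *correlation* $1-2\alpha$. Bold letters denote vectors of length $n$, and $\mathbf X_{-i}$ omits coordinate $i$. We write $U-X-Y$ for a Markov chain, and $x_\pm=\max\{\pm x,0\}$. The letter $C$ denotes absolute constants that may change from line to line.

With $h_2$ the binary entropy function, put
$$
\psi(x)=\log2-h_2\Big(\frac{1-x}2\Big),\qquad 
\mathcal E(x)=\frac{x\operatorname{artanh}x}{\psi(x)},\qquad 
A(x)=\frac{\operatorname{artanh}\sqrt x}{\sqrt x}=\sum_{k\ge0}\frac{x^k}{2k+1}.
$$
Then $\psi'=\operatorname{artanh}$ and
$$
\int_0^{x^2}A=2\psi(x),\qquad 2xA'(x)+A(x)=\frac1{1-x},\qquad \log\frac1{1-x^2}=2x\operatorname{artanh}x-2\psi(x).\tag{1}
$$
As $x\to1$,
$$
\mathcal E(x)\sim\frac{1}{2\log2}\log\frac1{1-x},\qquad \log2-\psi(x)\sim\frac{1-x}2\log\frac1{1-x}.\tag{2}
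$$

## 2. Problem statement

Let $(\mathbf X,\mathbf Y)$ consist of $n$ independent copies of a pair $(X,Y)$ of uniform bits with $\mathrm P\{X\ne Y\}=p\in(0,1/2)$. Put $\rho=1-2p$.

**Definition 2.1.** A triple $(\mu,R_1,R_2)$ is *achievable* if, for some $n$, there are functions $f$ and $g$, with at most $e^{nR_1}$ and $e^{nR_2}$ values respectively, such that $I(f(\mathbf X);g(\mathbf Y))\ge n\mu$. Let $\overline{\mathcal R}$ be the closure of the set of achievable triples, and let
$$\mu^*(R)=\max\{\mu:(\mu,R,R)\in\overline{\mathcal R}\}.$$

We use the following known facts. The first three can be found in [1, Sections 2–4].

1. The region $\overline{\mathcal R}$ is convex and contains $(I(U;V),I(U;X),I(V;Y))$ whenever $U-X-Y-V$. Two BSCs of correlation $a$ thus give $\mu^*(\psi(a))\ge\psi(\rho a^2)$.
2. We have $\overline{\mathcal R}\subseteq\mathcal R_{\rm o}$. The convex set $\mathcal R_{\rm o}$ consists of the triples for which there are $U,V$ with $U-X-Y$ and $X-Y-V$ such that
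$$R_1\ge I(U;X),\qquad R_2\ge I(V;Y),\qquad \mu\le I(U;X)+I(V;Y)-I(UV;XY).$$
3. The region $\overline{\mathcal R}$ is also the closed rate–exponent region for testing against independence with vanishing type I error, and the closed rate region for pattern recognition.
4. (Mrs. Gerber's lemma [18].) Let $\mathbf X'$ be the output of a memoryless BSC of correlation $c$ with input $\mathbf X$, and let $U-\mathbf X-\mathbf X'$. Then $I(U;\mathbf X')/n\le\psi\big(c\,\psi^{-1}(I(U;\mathbf X)/n)\big)$. The function $\psi(c\,\psi^{-1}(\cdot))$ is increasing and concave.

## 3. The optimal tradeoff

By (2), $\mathcal E(\sqrt\rho)<2\mathcal E(\rho^2)$ for small $p$, while $\mathcal E(a)\to\infty$ as $a\to1$. Hence the equation $\mathcal E(a)=2\mathcal E(\rho a^2)$ has a largest root $a_p$ in $(\sqrt\rho,1)$. Define
$$
\mu_{\rm b}(R)=\begin{cases}R\,\psi(\rho a_p^2)/\psi(a_p),&0\le R\le\psi(a_p),\\[2pt] \psi(\rho a^2),&R=\psi(a),\quad a_p\le a\le1.\end{cases}
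$$

**Theorem 3.1.** *There is $p_0>0$ such that the following holds for all $0<p\le p_0$, all $R\in[0,\log2]$ and all $n$. If $U$ and $V$ are finite random variables with $U-\mathbf X-\mathbf Y-V$ and $I(U;\mathbf X)+I(V;\mathbf Y)\le2nR$, then*
$$I(U;V)\le n\,\mu_{\rm b}(R).$$
*Consequently $\mu^*(R)=\mu_{\rm b}(R)$, and no unequal division of the sum rate $2R$ does better.*

The essential part is the linear segment, which we state separately. Its proof occupies Section 4 and the appendix.

**Theorem 3.2.** *There is $w_0<1$ with the following property. Suppose that $w_0\le w<a^2<1$ and $\mathcal E(a)=2\mathcal E(w)$. Put $\rho=w/a^2$ and $\lambda=\psi(w)/(2\psi(a))$. Then, for every $n$ and every chain $U-\mathbf X-\mathbf Y-V$,*
$$I(U;V)\le\lambda\big(I(U;\mathbf X)+I(V;\mathbf Y)\big).$$
*Equality holds when $U$ and $V$ are the outputs of memoryless BSCs of correlation $a$.*

*Proof of Theorem 3.1.* Achievability follows from Fact 1 and time sharing with the origin.

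For the converse, take $p$ so small that $\rho^2\ge w_0$ and $\mathcal E(\sqrt w)<2\mathcal E(w)$ for all $w\in[\rho^2,1)$. Theorem 3.2 with $a=a_p$ covers $R\le\psi(a_p)$. Data processing covers $R=\log2$.

Now let $R=\psi(a)$ with $a_p<a<1$, and put $w=\rho a^2$. Since $\mathcal E(\sqrt w)<2\mathcal E(w)<\mathcal E(a)$, some $\tilde a\in(\sqrt w,a)$ satisfies $\mathcal E(\tilde a)=2\mathcal E(w)$. Realize the source as a cascade
$$U-\mathbf X-\mathbf X'-\mathbf Y'-\mathbf Y-V$$
whose three inner BSCs have correlations $\tilde a/a$, $w/\tilde a^2$ and $\tilde a/a$. Fact 4 gives $I(U;\mathbf X')+I(V;\mathbf Y')\le2n\psi(\tilde a)$. Theorem 3.2, applied to $(\mathbf X',\mathbf Y')$, then yields $I(U;V)\le n\psi(w)$. ∎

Fact 3 immediately gives the following.

**Corollary 3.3.** *Let $p\le p_0$ and let both terminals have rate $R\in[0,\log 2]$. Then the optimal type II error exponent for testing against independence, with vanishing type I error, equals $\mu_{\rm b}(R)$. So does the optimal pattern recognition rate.*

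**Corollary 3.4.** *For $p\le p_0$ and $0<R<\log2$, the outer bound $\mathcal R_{\rm o}$ contains a point $(\mu,R,R)\notin\overline{\mathcal R}$.*

*Proof.* For $a_p\le a<1$ and small $\gamma$, consider
$$\mathrm p(u,v|x,y)=\tfrac14(1+aux)(1+avy)+\gamma uv.$$
The two short Markov chains hold, and both rates equal $\psi(a)$. At $\gamma=0$ the bound on $\mu$ in Fact 2 equals $\psi(\rho a^2)$. Its derivative in $\gamma$ there is $\sum_{u,v}uv\log(1+\rho a^2uv)>0$. This proves the claim for $R\ge\psi(a_p)$. Convex combinations with the origin give the smaller rates. ∎

## 4. Decoupling the two encoders

Fix $0<w<a^2<1$ with $a^2\ge1/3$, put $\rho=w/a^2$, and let $U-\mathbf X-\mathbf Y-V$.

Write $\mathbf X$ and $\mathbf Y$ as the outputs of two independent BSCs of correlation $\sqrt\rho$ with a common uniform input $\mathbf Z$. Refine these channels into cascades $\mathbf X^t$ and $\mathbf Y^t$, $w\le t\le a^2$, so that
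$$\mathbf X^{a^2}=\mathbf X,\qquad \mathbf Y^{a^2}=\mathbf Y,\qquad \mathbf X^w=\mathbf Y^w=\mathbf Z.$$
For $t<w$, let $\mathbf X^t=\mathbf Y^t$ be successive degradations of $\mathbf Z$ by fresh noise. In either cascade, levels $t<t'$ are linked by a BSC of correlation $\sqrt{t/t'}$.

Fix a coordinate $i$, which we usually suppress, and define
$$S(t)=\mathbb E[X_i\mid U,\mathbf X^t_{-i}],\qquad z(t)=S(t)^2/a^2 .$$
For $W=U$, and also for $W=(U,V)$ when $t\le w$, put
$$D^W(t)=\frac1{2t}\,2^{-n}\sum_{\mathbf x}\mathrm D\big(P_{W|\mathbf X^t=\mathbf x}\,\big\|\,P_{W|\mathbf X^t=\mathbf x^{\oplus i}}\big),$$
where $\mathbf x^{\oplus i}$ is $\mathbf x$ with coordinate $i$ flipped. The quantities for $V$ are defined in the same way from $\mathbf Y^t$.

**Lemma 4.1.** *We have $I(W;\mathbf X^t)=\frac12\sum_i\int_0^tD_i^W$. Moreover $D^U(t)=\mathbb E[z(t)A(tz(t))]$, and $\mathbb E[z(t)^k]$ is nondecreasing in $t$ for every integer $k\ge1$.*

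*Proof.* Lowering $t$ by $dt$ flips each bit with probability $dt/(4t)$. For a fixed value of $W$, the probability $P_t(\mathbf x)$ of that value given $\mathbf X^t=\mathbf x$ therefore satisfies
$$\partial_tP_t(\mathbf x)=\frac1{4t}\sum_i\big(P_t(\mathbf x)-P_t(\mathbf x^{\oplus i})\big).$$
Differentiating the mutual information gives the first formula.

Put $\eta=\sqrt t\,S(t)/a$, so that $\eta^2=tz(t)$. Given $\mathbf X^t_{-i}$, further conditioning on $X_i^t=\sigma$ multiplies the law of $U$ by $1+\sigma\eta$. Hence $2tD^U(t)=\mathbb E[2\eta\operatorname{artanh}\eta]$.

Finally, $S(t)=\mathbb E[S(t')\mid U,\mathbf X^t_{-i}]$ for $t<t'$, so Jensen's inequality gives the monotonicity. ∎

Since $I(U;V)=I(U;\mathbf Z)+I(V;\mathbf Z)-I(UV;\mathbf Z)$, we need a lower bound on $D^{UV}(t)$. The difficulty is that the errors of the two encoders about coordinate $i$ may be correlated through the other coordinates. We charge this correlation to the rate spent at a finer level $u>w$.

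For $0<t<w<u<1$, define
$$
Q=(1+w)^2-4t,\qquad \kappa=\frac{1-w}{1+w-2t},\qquad \varrho=\frac{w-t}{u-t},
$$
$$
\omega=\frac{2\varrho(1-u)}Q,\qquad b=\frac{2t(1-u^2)}{uQ},\qquad L=(1+u)A(u),
$$
and the functions
$$
\zeta(z)=\frac{1-\kappa^2t}{1-\kappa^2tz},\qquad \nu(z)=\frac{1-t}{1-tz}\,\zeta(z),
$$
$$
J(z)=\frac{3-z}2\big(1+L+\log\nu(z)\big)+z-1-\zeta(z)-C_0\mathbf 1_{\{b>1\}}(1-z)^2.\tag{3}
$$

**Proposition 4.2.** *There are absolute constants $C_0>0$ and $t_0<1$ with the following property. Let $u<a^2$, and suppose that either $b\le1$, or $b\le16$ and $t\ge t_0$. Then $2D^{UV}(t)\ge K^U+K^V$, where, with $z=z(t)$,*
$$K^U=D^U(t)+\mathbb E\big[z\big(\kappa A(\kappa^2tz)+\omega J(z)\big)\big]-\omega(1+u)D^U(u),$$
*and $K^V$ is defined likewise.*

The proof is given in Appendix A.2. Each term on the right involves only one encoder.

Now assume the hypotheses of Theorem 3.2 and put $\varepsilon=1-2\lambda$. To charge each finer level exactly once, we let $u=u(t)$ solve
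$$2\lambda u'=\omega(1+u),\qquad u(0)=w.\tag{4}$$
With this choice, set
$$\Xi_t(z)=\kappa A(\kappa^2tz)-\varepsilon A(tz)+\omega J(z).$$

**Proposition 4.3.** *Suppose that $w$ is sufficiently close to $1$. Then $u$ is increasing, $u(w)<a^2$, and the hypotheses of Proposition 4.2 hold for every $t\in(0,w)$. Moreover, any random variables $z(t)\in[0,a^{-2}]$ whose moments are nondecreasing in $t$ satisfy*
$$
\Gamma:=\int_0^w\mathbb E\big[z(t)\,\Xi_t(z(t))\big]dt+2\lambda\int_{u(w)}^{a^2}\mathbb E\big[z(w)A(xz(w))\big]dx\ \ge\ 0.
$$

The proof is given in Appendix A.3.

*Proof of Theorem 3.2.* By Lemma 4.1 and Proposition 4.2,
$$
\lambda\big(I(U;\mathbf X)+I(V;\mathbf Y)\big)-I(U;V)\ge\frac14\sum_i\sum_{W\in\{U,V\}}\Big[\int_0^w(K^W-2D^W)+2\lambda\int_0^{a^2}D^W\Big].
$$
By (4), $\int_0^w\omega(1+u)D^U(u)\,dt=2\lambda\int_w^{u(w)}D^U$. The bracket for $W=U$ therefore equals
$$\int_0^w\mathbb E[z(t)\,\Xi_t(z(t))]\,dt+2\lambda\int_{u(w)}^{a^2}D^U(x)\,dx.$$
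Since $A$ has nonnegative coefficients, Lemma 4.1 gives $D^U(x)\ge\mathbb E[z(w)A(xz(w))]$ for $x\ge w$. The bracket is thus at least $\Gamma\ge0$. The same holds for $V$. The equality case follows from the definition of $\lambda$. ∎

## 5. Summary and discussion

For strongly correlated binary sources, no block code improves on time-shared BSC quantization at equal rates. In this regime the gap between the known bounds is entirely due to the outer bound, in line with the expectation of [1].

The decoupling inequality holds for every correlation when $b\le1$. Smallness of $p$ is used in Proposition 4.3, and another choice of $u(t)$ might reach moderate $p$. Unequal rates appear to need a further idea, because our use of the Cauchy–Schwarz inequality treats the encoders symmetrically.

## A. Proofs

### A.1 A two-point inequality

For $b>0$ and $\xi\ge0$, define
$$\Theta(\xi)=\inf_{\theta>0}\Big[\frac{\cosh\xi-1}{\sinh\theta}+b\theta\Big],\qquad G(\varphi)=\operatorname{sgn}(\varphi)\,\Theta(2|\varphi|).$$
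The function $\Theta$ is continuous and increasing, with $\Theta(0)=0$. For $\xi>0$ the minimizer solves $(\cosh\xi-1)\cosh\theta=b\sinh^2\theta$, and it increases to infinity with $\xi$. Since $\Theta'(\xi)=\sinh\xi/\sinh\theta$, we find
$$\Theta'(\xi)^2=2bx+b^2(1-x^2),\qquad x=1/\cosh\theta.$$
Thus $\Theta'\le b+1$, and $\Theta$ is concave on the range where $\cosh\theta\ge b$. In particular, it is concave on $[0,\infty)$ if $b\le1$. Uniformly for $b\in[1,16]$, it is concave for large $\xi$ and satisfies
$$\Theta(\xi)=b(\xi+1-\log b)+o(1)\qquad(\xi\to\infty).\tag{5}$$

**Lemma A.1.** *Let $\varphi_1,\varphi_2\in\mathbb R$, $\theta_1,\theta_2>0$ and $\delta\in[0,1/2]$. Put $\theta=(\theta_1+\theta_2)/2$, $\Delta_1=e^{\varphi_1}-e^{\varphi_2}$, $\Delta_2=e^{-\varphi_2}-e^{-\varphi_1}$, and*
$$
\Sigma=\frac{(1-\delta)(\Delta_1^2e^{-\theta_1}+\Delta_2^2e^{-\theta_2})+\delta(\Delta_1^2e^{-\theta_2}+\Delta_2^2e^{-\theta_1})}{1-e^{-2\theta}}+2b\theta.
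$$

1. *If $b\le1$, then $\Sigma\ge G(\varphi_1)-G(\varphi_2)$.*
2. *There are absolute constants $\varphi_0,\delta_0,C>0$ such that, for $1<b\le16$ and $\delta\le\delta_0$,*
$$\Sigma\ge G_0(\varphi_1)-G_0(\varphi_2)-Cq(\varphi_1)-Cq(\varphi_2),$$
*where $G_0(\varphi)=G(\varphi)\mathbf 1_{\{|\varphi|>\varphi_0\}}$ and $q(\varphi)=\varphi^2\mathbf 1_{\{|\varphi|\le\varphi_0\}}$.*

*Proof.* Both $G$ and $G_0$ are nondecreasing, so we may assume $\xi:=\varphi_1-\varphi_2>0$. Since $\Delta_1\Delta_2=2(\cosh\xi-1)$, the arithmetic–geometric mean inequality gives
$$\Sigma\ge\frac{\Delta_1\Delta_2}{\sinh\theta}+2b\theta\ge2\Theta(\xi).\tag{6}$$

*Part 1.* If $\varphi_1$ and $\varphi_2$ have opposite signs, concavity gives $G(\varphi_1)-G(\varphi_2)\le2\Theta(\xi)$. Otherwise, subadditivity gives $G(\varphi_1)-G(\varphi_2)\le\Theta(2\xi)\le2\Theta(\xi)$.

*Part 2.* Take $\varphi_0$ large and $\delta_0$ small. The claim is invariant under $(\varphi_1,\varphi_2,\theta_1,\theta_2)\mapsto(-\varphi_2,-\varphi_1,\theta_2,\theta_1)$, and it is trivial if $|\varphi_1|,|\varphi_2|\le\varphi_0$. We may therefore assume $\varphi_1>\varphi_0$. There are four cases.

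(a) $\varphi_2<-\varphi_0$. Use (6) and the concavity of $\Theta$ on $[2\varphi_0,\infty)$.

(b) $\varphi_2>\varphi_0$. Put $x=e^{2\theta}-1$ and $y=\Delta_1/\sqrt b$. Since $e^{-\theta_j}\ge e^{-2\theta}$ and $(1+x)(1+y^2/x)\ge(1+y)^2$,
$$\Sigma\ge b\big(y^2/x+\log(1+x)\big)\ge2b\log(1+y).$$
For large $\varphi_0$ we have $y\ge(1+e)(e^\xi-1)$, and so
$$\log(1+y)\ge\xi+\log\big(1+e(1-e^{-\xi})\big)\ge\xi+\min\{\xi,1\}.$$
The last step holds because the second logarithm is concave and increasing in $\xi$, with values $0$ at $0$ and $1$ at $1$. On the other hand, $\Theta'\le b+1$ and (5) give $\Theta(2\varphi_1)-\Theta(2\varphi_2)\le2b\xi+2\min\{\xi,1\}$.

(c) $1\le|\varphi_2|\le\varphi_0$. By (5), $\Theta(\xi)-b\xi$ is uniformly bounded. Hence (6) gives $\Sigma\ge\Theta(2\varphi_1)-C$, and $q(\varphi_2)\ge1$.

(d) $|\varphi_2|<1$. We have $\Sigma\ge\sum_{j=1}^2(k_je^{-\theta_j}+b\theta_j)$ with $k_j=(1-\delta)\Delta_j^2$. The first summand is at least $b(1+\log(k_1/b))$. By (5), this is $\Theta(2\varphi_1)-o(1)$ as $\varphi_0\to\infty$ and $\delta_0\to0$. The second summand is at least $\min\{k_2,b\}\ge e^{-2}-o(1)$. Thus $\Sigma\ge\Theta(2\varphi_1)$. ∎

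### A.2 Proof of Proposition 4.2

Direct calculation gives
$$
1-\kappa^2t=\frac{(1-t)Q}{(1+w-2t)^2},\qquad
\varrho(1+\kappa)^2-(1-\kappa^2)=(1-\kappa^2)\frac{1-u}{u-t}=2\omega(1-\kappa^2t).\tag{7}
$$
Let $\eta=\sqrt t\,S(t)/a$. For $\sigma=\pm1$, put
$$\varphi=\operatorname{artanh}\eta+\operatorname{artanh}(\kappa\eta),\qquad F_\sigma=e^{\sigma\varphi}.$$
Let $\tilde F_\sigma$ be the corresponding variable for $V$.

**Step 1: separating the encoders.** Condition on $\mathbf X^t_{-i}$, and let $P_\sigma$ and $\mathbb E_\sigma$ refer to further conditioning on $X_i^t=\sigma$. The inequality $\log x\le x-1$ gives
$$\mathrm D(P^{UV}_\sigma\|P^{UV}_{-\sigma})\ge\mathbb E_\sigma\log(F_\sigma\tilde F_\sigma)+1-\mathbb E_{-\sigma}[F_\sigma\tilde F_\sigma].$$
The encodings are independent given $\mathbf Z$, so
$$2\,\mathbb E_{-\sigma}[F_\sigma\tilde F_\sigma]\le\mathbb E_{-\sigma}\big[\mathbb E_{-\sigma}[F_\sigma|\mathbf Z]^2\big]+\mathbb E_{-\sigma}\big[\mathbb E_{-\sigma}[\tilde F_\sigma|\mathbf Z]^2\big].$$
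Let $\mathcal N$ be the first term on the right, averaged over $\sigma$ and $\mathbf X^t_{-i}$. The same average of $\mathbb E_\sigma\log F_\sigma$ is $\mathbb E[\eta\varphi]$. Hence $2D^{UV}(t)$ is at least the sum of
$$\frac{2\mathbb E[\eta\varphi]+1-\mathcal N}{2t}=D^U(t)+\mathbb E[z\kappa A(\kappa^2tz)]+\frac{1-\mathcal N}{2t}\tag{8}$$
and its counterpart for $V$.

**Step 2: maximal correlation.** Given $\mathbf X^t$, the pairs $(Z_j,X_j^u)$ are independent, and each has squared correlation coefficient $\varrho$. Expanding in the orthonormal product basis shows that conditioning a function of $\mathbf X^u$ on $\mathbf Z$ multiplies its variance by at most $\varrho$. Apply this to $\mathbb E_{-\sigma}[F_\sigma|\mathbf X^u]$. With bars denoting the average over $\sigma$ and $\mathbf X^t_{-i}$, we get
$$\mathcal N\le(1-\varrho)\overline{(\mathbb E_{-\sigma}F_\sigma)^2}+\varrho\,\overline{\mathbb E_{-\sigma}F_\sigma^2}-\varrho\mathcal V,\qquad \mathcal V:=\overline{\mathbb E_{-\sigma}\operatorname{Var}_{-\sigma}(F_\sigma|\mathbf X^u)}.$$

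Put $\gamma=\sqrt{(1-\eta^2)/(1-\kappa^2\eta^2)}$. Then $(1-\sigma\eta)F_\sigma=\gamma(1+\sigma\kappa\eta)$. Given $\mathbf X^t_{-i}$, the variable $\kappa\eta$ is centred and bounded by $1$. Conditionally on $\mathbf X^t_{-i}$, it follows that
$$\tfrac12\sum_\sigma(\mathbb E_{-\sigma}F_\sigma)^2=(\mathbb E\gamma)^2+\operatorname{Cov}(\gamma,\kappa\eta)^2\le\mathbb E\gamma^2 .$$
We also have
$$\tfrac12\sum_\sigma(1-\sigma\eta)F_\sigma^2=\gamma^2+\frac{(1+\kappa)^2\eta^2}{1-\kappa^2\eta^2},\qquad \gamma^2=1-\frac{(1-\kappa^2)\eta^2}{1-\kappa^2\eta^2}.$$
Together with (7), these yield
$$\frac{1-\mathcal N}{2t}\ge-\omega\,\mathbb E[z\zeta(z)]+\frac{\varrho}{2t}\mathcal V.\tag{9}$$

**Step 3: bounding $\mathcal V$.** Condition on $(\mathbf X^u_{-i},\mathbf X^t_{-i})$, and let $P$ be the conditional law of $U$. Put $\eta'=\sqrt u\,S(u)/a$. Then $|\eta'|<1$, $\mathbb E_P\eta'=0$, and the law of $U$ given $X_i^u=x$ is $(1+x\eta')P$.

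Write $P$ as a mixture of laws with at most two support points, under each of which $\eta'$ has mean zero. This represents the channel $X_i^u\to U$ as a mixture of channels with at most two outputs. Variance is concave under mixing, and $2uD^U(u)=\mathbb E[2\eta'\operatorname{artanh}\eta']$ is linear. We may thus bound $\mathcal V+2ubD^U(u)$ one component at a time. Components on which $\eta'=0$ make a nonnegative contribution.

Consider a component with outputs $1,2$ and values $\eta_1'>0>\eta_2'$. Let $\varphi_1,\varphi_2$ be the corresponding values of $\varphi$. Let $\alpha_1=\mathrm P\{1|X_i^u=-1\}$ and $\alpha_2=\mathrm P\{2|X_i^u=1\}$, and put
$$\tau=1-\alpha_1-\alpha_2,\qquad\theta_1=\log\frac{1-\alpha_2}{\alpha_1},\qquad\theta_2=\log\frac{1-\alpha_1}{\alpha_2},\qquad\theta=\frac{\theta_1+\theta_2}2.$$
Within this component,
$$\mathrm P\{j\}\,|\eta_j'|=\frac\tau2,\qquad\mathbb E[2\eta'\operatorname{artanh}\eta']=\tau\theta,\qquad\alpha_j(1-\alpha_j)=\frac{\tau e^{-\theta_j}}{1-e^{-2\theta}}.$$
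Its contribution to $\mathcal V+2ubD^U(u)$ is therefore $\tau\Sigma/2$, where $\Sigma$ is as in Lemma A.1 and
$$\delta=\mathrm P\{X_i^u\ne X_i^t\}=\tfrac12\big(1-\sqrt{t/u}\big).$$

If $b\le1$, the lemma bounds this contribution below by $\frac\tau2(G(\varphi_1)-G(\varphi_2))$, which is the mean of $\eta'G(\varphi)$ in the component. Averaging, and using $\mathbb E[S(u)|U,\mathbf X^t_{-i}]=S(t)$, we obtain the case $b\le1$ of
$$\mathcal V+2ubD^U(u)\ge\mathbb E\big[\sqrt{uz}\,\Theta(2|\varphi|)\big]-C\mathbf 1_{\{b>1\}}\mathbb E[z(1-z)^2].\tag{10}$$

For $1<b\le16$, choose $t_0>\max\{1/2,\tanh^2\varphi_0\}$ so close to $1$ that $\delta\le\delta_0$, and use part 2 of the lemma. Since $\tau/2\le\mathrm P\{j\}$, the penalty is at most $C\,\mathbb Eq(\varphi)$. Both this penalty and the loss from replacing $G$ by $G_0$ are supported on $\{|\varphi|\le\varphi_0\}$. On that event, $|\varphi|\le C\sqrt z$ and $z\le t_0^{-1}\tanh^2\varphi_0<1$. Both are thus at most $C\,\mathbb E[z(1-z)^2]$, which proves (10).

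**Step 4: an explicit minorant.** Put $\theta_u=2\operatorname{artanh}\sqrt u$, so that $L=\theta_u\coth\theta_u$. Define
$$M(N)=\inf_{\theta>0}\Big[N\frac{\sinh\theta_u}{\sinh\theta}+\theta\coth\theta_u\Big].$$
We have $\sinh^2\varphi=4tz\nu(z)/Q$ and $b=8t\coth\theta_u/(Q\sinh\theta_u)$. Therefore
$$\frac\varrho{2t}\sqrt{uz}\,\Theta(2|\varphi|)=\omega\sqrt z\,M(z\nu(z)),\qquad\frac\varrho{2t}\,2ub=\omega(1+u).\tag{11}$$

At the minimizer in $M(N)$,
$$N=\frac{\sinh\theta\tanh\theta}{\sinh\theta_u\tanh\theta_u},\qquad NM'(N)=\frac{\tanh\theta}{\tanh\theta_u},\qquad M(N)=\frac{\theta+\tanh\theta}{\tanh\theta_u}.$$
Thus $NM'(N)$ is increasing and equals $1$ at $N=1$. It follows that $M(N)\ge1+L+\log N$.

The derivative of $M(N)/\sqrt N$ is a negative constant times
$$\frac{\theta-\tanh\theta}{(\sinh\theta\tanh\theta)^{3/2}}.$$
The numerator and denominator vanish at $0$, and the ratio of their derivatives is $\frac23\sqrt{\cosh\theta}/(1+\cosh^2\theta)$, which decreases. So the displayed ratio decreases, and $M(N)/\sqrt N$ is convex.

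Take its tangent at $\nu=\nu(z)$, and note that $\nu-1$ has the sign of $z-1$. For $0<z\le3$ we get
$$\frac{M(z\nu)}{\sqrt z}\ge\frac{3-z}2M(\nu)+\nu M'(\nu)(z-1)\ge\frac{3-z}2(1+L+\log\nu)+z-1.\tag{12}$$
When $b>1$, (11) also gives $\varrho/(2t)\le2\omega$. Combining (8)–(12) proves the proposition. ∎

### A.3 Proof of Proposition 4.3

Put $m=1-w$. All asymptotic statements refer to $m\to0$.

**Step 1: sizes of the parameters.** The hypotheses say that
$$2\lambda\psi(a)=\psi(w),\qquad\lambda a\operatorname{artanh}a=w\operatorname{artanh}w.\tag{13}$$
By (2), $1-a=m^{2+o(1)}$, and so
$$\varepsilon=\frac{\psi(a)-\psi(w)}{\psi(a)}\sim\frac{m\log(1/m)}{2\log2}.\tag{14}$$
In particular, $m=o(\varepsilon)$ and $4\lambda\le1+w$.

Equation (4) reads $\lambda u'=\varrho(1-u^2)/Q$, where $Q=m^2+4(w-t)$ and $0\le\varrho\le1$. Its solution exists on $[0,w]$, increases, and stays below $1$. For $t<w$,
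$$(\log\varrho)'\le-\frac{1-\varrho}{w-t}\le-\frac{4(1-\varrho)}Q,\qquad(\log(1-u))'\le-\frac{4\varrho}Q,\qquad(\log Q)'=-\frac4Q.$$
Hence $\omega$ is nonincreasing, and
$$\omega\le\frac{2m}{(1+w)^2}=\big(\tfrac12+o(1)\big)m.\tag{15}$$

For $w-t\ge m^2$, this gives $(1-u)/(u-t)=\omega Q/(2(w-t))\le2m$. Evaluating at $t=w-m^2$ shows that $1-u\le3m^2$ from there on. Consequently
$$\frac{1-u}{u-t}\le4m\quad\text{on }[0,w],\qquad1-u(w)\le3m^2.\tag{16}$$
It follows that
$$b\le\frac{4(1-u)}Q\le\frac{16m(m+w-t)}{m^2+4(w-t)}.$$
Thus $b\le16$ always, and $b\le1$ when $w-t\ge5m^2$. This verifies the hypothesis on $b$ in Proposition 4.2.

**Step 2: two identities.** Let
$$T(z)=\int_0^w\Xi_t(z)\,dt+2\lambda\int_{u(w)}^{a^2}A(xz)\,dx.$$
The last integral is signed until we know that $u(w)<a^2$. We claim that
$$T(1)=T'(1)=0.\tag{17}$$

We have $A(t)+\kappa A(\kappa^2t)=t^{-1/2}\operatorname{artanh}\frac{2\sqrt t}{1+w}$, so
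$$\int_0^w\big(A(t)-\kappa A(\kappa^2t)\big)dt=4\psi(\sqrt w)-(1+w)\,\psi\Big(\frac{2\sqrt w}{1+w}\Big)=2\psi(w).$$
Also $\omega J(1)=\omega L=2\lambda A(u)u'$. Hence $T(1)=-2\psi(w)+4\lambda\psi(a)=0$.

Next, $2J'(1)+J(1)=(1+t)/(1-t)$, and (4) gives
$$\omega\frac{1+t}{1-t}=\frac{2\lambda u'}{1-u}-\frac{4(w-t)}{(1-t)Q}.$$
Using (1) and (7), we obtain
$$
\begin{aligned}
2T'(1)+T(1)&=\int_0^w\Big[\frac\kappa{1-\kappa^2t}-\frac1{1-t}-\frac{4(w-t)}{(1-t)Q}\Big]dt+2\lambda\log\frac1{1-a^2}\\
&=-2\int_0^w\Big[\frac1{1-t}-\frac mQ\Big]dt+2\lambda\log\frac1{1-a^2}\\
&=-4w\operatorname{artanh}w+2\psi(w)+4\lambda\big(a\operatorname{artanh}a-\psi(a)\big).
\end{aligned}
$$
This vanishes by (13), which proves (17).

**Step 3: power series.** Write $J(z)=\sum_{k\ge0}j_kz^k$ and $\Xi_t(z)=\sum_{k\ge0}c_k(t)z^k$. Then
$$c_k=\frac{(\kappa^{2k+1}-\varepsilon)t^k}{2k+1}+\omega j_k.$$
These series converge absolutely and uniformly for $t\le w$ and $z\le a^{-2}$, because $w<a^2$. Put
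$$\ell_k=\frac{(1+\kappa^{2k})t^k}k,\qquad\zeta_k=(1-\kappa^2t)(\kappa^2t)^k,\qquad\Lambda=L+\log\big((1-t)(1-\kappa^2t)\big).$$
Apart from the last term of (3), the coefficients of $J$ are
$$j_0=\frac{3\Lambda+1}2-\zeta_0,\qquad j_1=\frac{1-\Lambda+3\ell_1}2-\zeta_1,\qquad j_k=\frac{3\ell_k-\ell_{k-1}}2-\zeta_k\quad(k\ge2).\tag{18}$$
That last term changes $j_0,j_1,j_2$ by $O(1)$, and only for $t>w-5m^2$.

By (16), $L\ge\log\frac1{1-u}\ge\log\frac1{4m(1-t)}$. Thus $\Lambda\ge-\log4$ everywhere. For $t\le1/2$ we even have $\Lambda\ge\log\frac1{8m}$, and hence $j_1\le0$. The sequence $\ell_k$ is decreasing. By (7) and (16), $\omega\zeta_k\le2m(1-\kappa^2)\kappa^{2k}t^k\le2mt^k/k$ for $k\ge1$. Together with (15), these facts give
$$\omega j_k\le\frac{Cm\,t^k}{2k+1}\quad(k\ge1),\qquad\omega j_k\ge-\frac{Cm\,t^{k-1}}k\quad(k\ge2).\tag{19}$$
Moreover, $\sum_{k\ge2}(\ell_{k-1}-\ell_k)\le2$ and $\sum_k\zeta_k=1$, so
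$$j_0-\sum_{k\ge1}(j_k)_-\ge-C.\tag{20}$$

For $k\ge1$, let
$$H_k(t)=-\int_0^tc_k,\qquad N_k=H_k(w),\qquad B_k=\frac{w^{k+1}}{(k+1)(2k+1)}.$$
The function $\kappa=(1+2(w-t)/m)^{-1}$ is increasing, and $\int_0^w\kappa^{2k+1}dt\le m/(4k)$. The average of $\kappa^{2k+1}$ with weight $t^k$ is therefore at most $m$ on $[0,w]$, and hence on every initial subinterval. From (19) and $m=o(\varepsilon)$ we get
$$H_k\ge0,\qquad N_k\ge\tfrac12\varepsilon B_k\quad(k\ge1),\qquad N_k\le2\varepsilon B_k\quad(k\ge2).\tag{21}$$

For $k\ge0$, put $P_k=\frac{2\lambda}{2k+1}\int_{u(w)}^{a^2}x^k\,dx$. Then (17) reads
$$\int_0^wc_0+P_0+\sum_{k\ge1}(P_k-N_k)=0,\qquad\sum_{k\ge1}kP_k=\sum_{k\ge1}kN_k.\tag{22}$$
The last sum is positive, so $u(w)<a^2$.

We now compare the tails of the two sums in the second identity. Since $kB_k/w^k$ is decreasing, (21) gives
$$\sum_{k>K}kN_k\le\frac4mKN_K,\qquad\text{and so}\qquad\sum_{k>K}kN_k\le\frac4{4+m}\sum_{k\ge K}kN_k.$$
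In contrast, $(k+1)P_{k+1}\ge u(w)\,kP_k$, and $u(w)\ge4/(4+m)$ by (16). Every tail of $(kP_k)$ therefore dominates the corresponding tail of $(kN_k)$. The quantile coupling provides numbers $\pi_{kl}\ge0$, supported on $1\le k\le l$, with
$$\sum_l\pi_{kl}=kN_k,\qquad\sum_k\pi_{kl}=lP_l.$$
Set $\vartheta_k=N_k^{-1}\sum_l\pi_{kl}/l\in[0,1]$. By (16),
$$\vartheta_1N_1\le\sum_{l\ge1}P_l\le\int_{1-3m^2}^1A=O\big(m^2\log(1/m)\big).$$
Hence $\vartheta_1=o(1)$.

**Step 4: reduction to a single moment.** Let $y_k(t)=\mathbb E[z(t)^{k+1}]$. Then
$$\Gamma=\sum_{k\ge0}\int_0^wc_ky_k+\sum_{k\ge0}P_k\,y_k(w).$$
For $k\ge1$, put $\hat H_k(t)=\min_{[t,w]}H_k$ and $n_k=\hat H_k'$. Then $0\le n_k\le(c_k)_-$ almost everywhere, and $\int_0^wn_k=N_k$. By (21), the nonnegative function $H_k-\hat H_k$ vanishes at both endpoints. Since $y_k$ is nondecreasing, integration by parts gives
$$\int_0^wc_ky_k\ge-\int_0^wn_ky_k.$$

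For $l\ge k$ and $z\ge0$, we have $(z^l-1)/l\ge(z^k-1)/k$. Thus, for $t\le w$,
$$\frac{y_l(w)}l\ge\frac{y_l(t)}l\ge\frac{y_k(t)-y_0(t)}k+\frac{y_0(t)}l.$$
Multiplying by $\pi_{kl}n_k(t)/N_k$, integrating and summing, we get
$$\sum_{l\ge1}P_l\,y_l(w)\ge\sum_{k\ge1}\int_0^wn_k\big(y_k-(1-\vartheta_k)y_0\big).$$
All higher moments cancel, and we are left with
$$\Gamma\ge\int_0^w\beta\,y_0+P_0\,y_0(w),\qquad\beta:=c_0-\sum_{k\ge1}(1-\vartheta_k)n_k.$$
By (22), $\int_0^w\beta+P_0=0$. Since $y_0$ is nondecreasing, it remains to prove that
$$P_0+\int_t^w\beta\ge0\qquad\text{for all }t\in[0,w].\tag{23}$$

**Step 5: proof of (23).** Let $t_1\in(0,1)$ be the absolute constant with $\int_{t_1}^1A=1/4$, and put $t_2=(1+t_1)/2$.

*The range $t\le t_1$.* The left side of (23) equals $-\int_0^t\beta$, so it suffices to show that $\beta\le0$ on $[0,t_1]$.

On $[0,t_2]$ we have $\kappa=O(m)$, and (19) gives $-c_1\ge\varepsilon t/4$. It also gives $\int_0^w(c_1)_+\le\int_0^w\kappa^3\le m/4$. Thus $H_1$ increases on $[0,t_2]$, and its gain on $[t_1,t_2]$ exceeds any later loss. Consequently $n_1=-c_1$ on $[0,t_1]$.

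On this interval $(\log(1-u))'$ is bounded by an absolute constant, so $L=\log(1/m)+O(1)$. By (14), (15) and (18),
$$\omega L\le(\log2+o(1))\,\varepsilon,\qquad c_0=-\varepsilon+\tfrac32\omega L+O(m),\qquad c_1=-\tfrac13\varepsilon t-\tfrac12\omega L+O(m).$$
Since $\vartheta_1=o(1)$,
$$\beta\le c_0+(1-\vartheta_1)c_1\le-\big(1-\log2-o(1)\big)\varepsilon<0.$$

*The range $t\ge t_1$.* By (20) and $n_k\le(c_k)_-$,
$$\beta\ge\kappa-\varepsilon A(t)-Cm\ge\frac m{2(1-t)}-2\varepsilon A(t).$$
Put $d=1/(4\log^2(1/m))$. For small $m$ we have $A(t)\le\log(1/m)$ and $\varepsilon\le m\log(1/m)$, so $\beta\ge0$ for $t\ge1-d$. For $t_1\le t\le1-d$,
$$\int_t^w\beta\ge\frac m2\log\frac dm-2\varepsilon\int_{t_1}^1A=\Big(\log2-\frac12-o(1)\Big)\varepsilon>0.$$
This proves (23), and with it the proposition. ∎
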